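# A necessary and sufficient criterion for single parameter scaling in one dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when single parameter scaling holds in a weakly disordered Anderson chain. The site energies may have any distribution with finite variance or with symmetric power-law tails, and the energy may vary with the disorder. Scaling of the whole conductance distribution holds if and only if the localization length greatly exceeds the lengths $b/|\sin(\pi bG)|$, where $G$ is the integrated density of states. Here $b=1,2$ for finite variance, and $b$ runs over all positive integers otherwise. Under this condition we obtain the distribution at every ratio of sample length to localization length. The crossover of the variance found in the Lloyd model is shared by all symmetric distributions with Cauchy tails. For every other tail exponent below two, the localization length itself is anomalous at each rational filling.

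## Introduction

According to the hypothesis of single parameter scaling (SPS) [1,2], the distribution of the conductance $g$ of a chain of length $L$ depends on energy and disorder only through $\gamma L$. Here $\gamma=1/l_{loc}$ is the Lyapunov exponent (LE). The usual test is the variance $\sigma^2$ of the finite size LE, $(2L)^{-1}\ln(1+1/g)$. Deych, Lisyansky and Altshuler [3] computed it exactly for Cauchy disorder (the Lloyd model). They obtained $\sigma^2=2\gamma/L$ when $l_{loc}\gg l_s=1/\sin\varphi$, where $\varphi=\pi G(E)$. Supported by simulations, they proposed this inequality as the general criterion for SPS.

Later work showed that it is not sufficient. For finite variance, SPS fails at the band center anomaly [4,5], and a second length was introduced to describe this failure [6]. Titov and Schomerus [7] found anomalies of the third cumulant of the Lloyd model at rational fillings, and argued that they persist for other power laws. Texier gave a counterexample to the criterion with randomly placed impurities [8]. He also derived, by perturbation theory in the continuum, the high energy cumulant generating function for every tail exponent [9]. The continuum Cauchy model was solved in Ref. [10]. The relation $\sigma^2\simeq\gamma/L$ was proved in Ref. [11] at fixed nonanomalous energies, assuming five finite moments. None of these works gives a condition equivalent to SPS.

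In this paper we prove such a condition. It involves only the LE and the density of states, through the parameters

$$\kappa_b=\frac{|\sin b\varphi|}{b\gamma},\qquad b=1,2,\dots\tag{1}$$

The first of them is the parameter of Ref. [3]. SPS is equivalent to $\kappa_1,\kappa_2\to\infty$ for finite variance, and to the divergence of every $\kappa_b$ for heavy tails. The result extends Ref. [3] from the variance to the full distribution, and from the Cauchy law to all tail exponents. It is a limit theorem for weak disorder. Correlated and off-diagonal disorder are not considered.

## Calculation of the conductance statistics

*Model.* We consider

$$\psi_{n+1}+\psi_{n-1}=U_n\psi_n,\qquad U_n=U_0+\lambda V_n.\tag{2}$$

This describes the Anderson model and, with $U_0$ and $\lambda$ both depending on energy, the Kronig-Penney model. The $V_n$ are independent, with a fixed common law satisfying

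$$1-\langle e^{isV}\rangle=|s|^\alpha[1+o(1)],\qquad s\to0,\quad 0<\alpha\le2.\tag{3}$$

Up to normalization, this covers every nondegenerate law with zero mean and finite variance ($\alpha=2$). It also covers every symmetric law with $\mathrm P(|V|>x)\sim cx^{-\alpha}$, $\alpha<2$. We let $\lambda\to0$ along any sequence, with $U_0$ varying arbitrarily subject to $\limsup|U_0|\le2$. The substitution $\psi_n\to(-1)^n\psi_n$ allows us to take $U_0\ge0$.

For $0<k\le\pi/2$ put $x=(\psi_n\cos k-\psi_{n-1})/\sin k$ and $y=\psi_n$. The transfer matrix acting on $z=(x,y)$ is

$$R(k)(1+w_nX),\qquad w_n=\frac{U_n-2\cos k}{\sin k},\tag{4}$$

where $R(k)=e^{kJ}$ is the rotation by $k$ and $X(x,y)=(y,0)$. Let $\Pi_L$ be the product of $L$ such matrices. The generalized LE,

$$\Lambda(q)=\lim_{L\to\infty}L^{-1}\ln\langle\|\Pi_L\|^q\rangle,\qquad0\le q<\alpha,\tag{5}$$

does not depend on $k$. It generates the cumulants per site, $\gamma_n=\Lambda^{(n)}(0)$, with $\gamma_1=\gamma$ and $\gamma_2=\lim L\sigma^2$.

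For $|U_0|<2$ we attach clean leads and set $g=T/(1-T)$, where $T$ is the transmission coefficient. In the basis with $2\cos k=U_0$,

$$\xi\equiv1+2/g=\tfrac12\operatorname{tr}\Pi_L^{T}\Pi_L.$$

*Classification of the limits.* It suffices to work along subsequences. Put $\ell_e=\lambda^{-\alpha/(1+\alpha)}$. We may assume that one of three regimes holds, and we choose $k$ and a length $\ell\to\infty$ accordingly. In each regime $w_n=\eta\ell^{-1/\alpha}V_n+u/\ell$.

| Regime | $\lim(2-U_0)\ell_e^2$ | $k$ | $\ell$ | $\eta$ | $u$ |
|---|---|---|---|---|---|
| band | $+\infty$ | $2\cos k=U_0$ | $(\sin k/\lambda)^\alpha$ | $1$ | $0$ |
| edge | finite | $\sin k=1/\ell$ | $\ell_e$ | $1$ | converges |
| tail | $-\infty$ | $\sin k=1/\ell$ | $(U_0-2)^{-1/2}$ | $\to0$ | $\to2$ |

In the band, $\ell\sin k=(\ell_e\sin k)^{1+\alpha}\to\infty$. Along a further subsequence there are two possibilities.

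- We have $\ell|\sin nk|\to\infty$ for every $n\geq1$. We then set $b=\infty$, $k_0=k$ and $\delta=0$.
- We have $\ell(k-k_0)\to\delta$ for some $k_0=\pi a/b$, with $a,b$ coprime and $b\ge2$.

In the edge and tail regimes we set $b=1$, $k_0=0$ and $\delta=1$. We call the limit *isotropic* if $b=\infty$, or if $\alpha=2$ and $b\ge3$.

The truncation inequalities for characteristic functions, applied to Eq. (3), give for $v=\eta\ell^{-1/\alpha}V$ and $s\ge1$

$$s^\alpha\mathrm P(|v|>s)+\langle v^2 1_{|v|\le1}\rangle+|\langle v1_{|v|\le1}\rangle|\le C\eta^\alpha/\ell.\tag{6}$$

A Taylor expansion then gives $\langle|(1+wX)z|^q\rangle\le(1+C_q/\ell)|z|^q$, so that

$$\langle\|\Pi_L\|^q\rangle\le C_qe^{C_qL/\ell},\qquad0\le q<\alpha.\tag{7}$$

This bound supplies uniform integrability below.

By Sturm's theorem, $\varphi$ is the mean advance per site of the polar angle $\theta$ of $z$, up to the immaterial replacement $\varphi\to\pi-\varphi$. The shear $1+wX$ changes $\theta$ by $-w\sin^2\theta+O(w^2)$, and always by less than $\pi$ in modulus. Hence Eq. (6) gives

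$$|\varphi-k|\le C/\ell.\tag{8}$$

*The limiting process.* Put $X_\theta=R(\theta)XR(-\theta)$. The matrix $R(-Lk_0)\Pi_L$ is the ordered product of the independent factors

$$1+Z_n=R(k-k_0)\,(1+w_nX_{-(n-1)k_0}).$$

Over $\ell t$ sites, the angles $-nk_0$ become distributed modulo $\pi$ according to a measure $m_b$. For finite $b$ it is uniform on the points $\theta_j=\pi j/b$, $0\le j<b$. For $b=\infty$ it is uniform on $[0,\pi)$, because $|\sum_ne^{2ijnk}|\le1/|\sin jk|=o(\ell)$.

By Eq. (3), $\sum_{n\le\ell t}Z_n$ converges as a process to $Ht+Y(t)$. Here $H=\delta J+uX$, with $u$ at its limiting value. In the tail $Y=0$. Otherwise $Y$ is the Lévy process defined, for real matrices $\Xi$, by

$$\langle e^{i\operatorname{tr}\Xi Y(t)}\rangle=\exp\Big[-t\int|\operatorname{tr}\Xi X_\theta|^\alpha\,m_b(d\theta)\Big].$$

We use the theorem of Kurtz and Protter [13]. If sums of independent increments converge, and the summed norms of their truncated means and second moments stay bounded, then the associated stochastic integrals and linear equations converge jointly with them. Eq. (6) verifies the hypothesis. Thus $R(-Lk_0)\Pi_L$ converges in law, for $L/\ell\to t$, to the solution of

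$$d\Pi=(H\,dt+dY)\,\Pi,\qquad\Pi(0)=1.\tag{9}$$

For finite variance, limits of this kind are known [4,12].

In the band and edge regimes, let $f$ be smooth, even and homogeneous of degree $q$, with $0\le\operatorname{Re}q<\alpha$. For $\alpha=2$ any $q$ is allowed. Then $\partial_t\langle f(\Pi z)\rangle=\langle\mathcal Af(\Pi z)\rangle$, where

$$\mathcal Af=Hz\cdot\nabla f+\int D_\theta f\;m_b(d\theta),\tag{10}$$

$$D_\theta f(z)=c_\alpha\int_0^\infty\frac{f(z+vX_\theta z)+f(z-vX_\theta z)-2f(z)}{v^{1+\alpha}}\,dv.\tag{11}$$

The constant $c_\alpha=\pi^{-1}\Gamma(1+\alpha)\sin(\pi\alpha/2)$ makes $D_\theta$ equal to $-|\partial_v|^\alpha$ along the shear. For $\alpha=2$, $D_\theta$ is $\partial_v^2$.

*Interchange of the limits.* Eq. (5) takes $L\to\infty$ first, whereas Eq. (9) takes $\lambda\to0$ first. We show that the order is immaterial in the band and edge regimes, following Le Page's method [15].

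Divide the chain into blocks of $N$ sites, with $N/\ell\to1$. Take $N$ divisible by $2b$ if $b$ is finite. If $b=\infty$, pass to a subsequence along which $R(Nk)$ converges. The block matrix $B$ then converges in law to a matrix $B_*$, which is $\Pi(1)$ up to a fixed rotation in the case $b=\infty$. Let $\gamma_*$ and $\Lambda_*$ be the exponents of $B_*$, and let $B^{(n)}$ denote a product of $n$ blocks.

The support of $\Pi(1)$ contains all matrices $e^{(1-s)H}(1+vX_\theta)e^{sH}$ with $0<s<1$, $v$ real and $\theta\in\operatorname{supp}m_b$. They arise from one jump with otherwise small noise, or for $\alpha=2$ from the support theorem for diffusions. The group generated by the support of $B_*$ therefore contains two shear subgroups with different axes. For $b=1$ this uses the fact that $H$ moves the $x$ axis. Hence the group is $SL(2,\mathbb R)$.

Furstenberg's theorem [14] now gives $\gamma_*>0$ and $n^{-1}\langle\ln|B_*^{(n)}z|\rangle\to\gamma_*$, uniformly in unit vectors $z$. Expanding in a small $h>0$, we find $n$ and $c<1$ such that

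$$\sup_{|z|=1}\langle|B^{(n)}z|^{-2h}\rangle\le c.\tag{12}$$

This holds first for $B_*$, and then by Eq. (7) for $B$ at all small $\lambda$.

Consider $P_qf(z)=\langle|Bz|^qf(Bz/|Bz|)\rangle$ on even $h$-Hölder functions on the circle. The matrix $B$ divides the sine of the angle between unit vectors $z,z'$ by $|Bz||Bz'|$. By Eq. (12) and the Cauchy-Schwarz inequality, $P_0^n$ contracts the Hölder seminorm by $c$. Thus $P_0$ has a spectral gap that is uniform in $\lambda$. Also, $\|P_q\|\le C\langle\|B\|^{|q|+2h}\rangle$ is uniformly bounded for small $q$ and $h$. Analytic perturbation theory gives

$$\langle|B^{(n)}z|^q\rangle=e^{nN\Lambda(q)}[a(q,z)+O(c_1^n)],\qquad|a-1|<\tfrac12,$$

in a complex disc $|q|<q_0$, with $c_1<1$ and all constants independent of $\lambda$. For fixed $n$ the left side converges as $\lambda\to0$. Taking the ratio for consecutive $n$, we obtain

$$\ell\Lambda(q)\to\Lambda_*(q)\quad\text{uniformly in the disc},\qquad\ell\gamma\to\gamma_*>0.\tag{13}$$

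Together with Eq. (8), this identifies the parameters (1). In the band, $\kappa_n\to\infty$ unless $b$ is finite and divides $n$, in which case $\kappa_n$ is bounded. At the edge, $\kappa_1$ is bounded.

*Isotropic limits.* For $\alpha=2$, the function $(\operatorname{tr}\Xi X_\theta)^2$ contains only the harmonics $e^{2in\theta}$ with $|n|\le2$. So $m_b$ may be replaced by $m_\infty$ when $b\ge3$. In every isotropic limit $\mathcal A$ therefore commutes with rotations, and $\mathcal A|z|^q=\Lambda_\infty(q)|z|^q$. With $s=\cot\theta$,

$$\Lambda_\infty(q)=-\frac1\pi\int ds\,(1+s^2)^{-1-q/2}\,|\partial_s|^\alpha(1+s^2)^{q/2}
=\frac4{\pi^2}\sin\frac{\pi q}2\int_0^\infty p^\alpha K^2_{(q+1)/2}(p)\,dp,$$

where $K_\nu$ is the Macdonald function. The second equality is Parseval's identity near $q=-1$, continued analytically. The last integral is tabulated and gives $\Lambda_\infty=\gamma_\infty\mathcal L_\alpha$, with $\gamma_\infty=2^{-\alpha}\Gamma(\alpha)$ and

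$$\mathcal L_\alpha(q)=\frac2\pi\sin\frac{\pi q}2\;\frac{\Gamma\big(1+\frac{\alpha+q}2\big)\Gamma\big(\frac{\alpha-q}2\big)}{\Gamma\big(1+\frac\alpha2\big)\Gamma\big(\frac\alpha2\big)}.\tag{14}$$

This is the function found in Ref. [9]. Since $\langle|Bz|^q\rangle\to e^{\Lambda_\infty(q)}$ uniformly in unit $z$, iteration over blocks yields

$$\Lambda(q)/\gamma\to\mathcal L_\alpha(q),\qquad0<q<\alpha.\tag{15}$$

By Eq. (13), all ratios $\gamma_n/\gamma$ converge as well.

The average of $|\Pi z|^q$ over unit $z$ is the Legendre function $P_{q/2}(\xi)$. For $\gamma L\to t$ the limiting law of $\xi$ therefore satisfies $\langle P_{q/2}(\xi)\rangle=e^{t\mathcal L_\alpha(q)}$. Both sides are analytic for $-2<\operatorname{Re}q<\alpha$. Setting $q=-1+2i\rho$ and inverting the Mehler-Fock transform, we find the density

$$p_t(\xi)=\int_0^\infty\rho\tanh(\pi\rho)\,P_{-1/2+i\rho}(\xi)\,e^{-t\mathcal E_\alpha(\rho)}\,d\rho,\qquad
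\mathcal E_\alpha(\rho)=\frac{2\cosh(\pi\rho)\,\big|\Gamma\big(\frac{1+\alpha}2+i\rho\big)\big|^2}{\pi\,\Gamma\big(1+\frac\alpha2\big)\Gamma\big(\frac\alpha2\big)}.\tag{16}$$

*Anisotropic limits.* We next show that Eq. (15) fails in every other band or edge limit, whatever the values of $\delta$ and $u$. If it held, Eq. (13) would give

$$\Lambda_*(q)=\gamma_*\mathcal L_\alpha(q)\tag{17}$$

for small $q>0$. For strongly irreducible products in $SL(2,\mathbb R)$ with a positive LE, the generalized LE is analytic in the interior of the range of $q>0$ where the moments exist [16]. Eq. (17) would thus hold for $0<q<\alpha$, and for all $q>0$ if $\alpha=2$.

To exclude this we use test functions. If $f>0$, then $\mathcal Af\le\omega f$ implies $\Lambda_*\le\omega$, and $\mathcal Af\ge\omega f$ implies $\Lambda_*\ge\omega$.

First let $\alpha=2$, so that $\mathcal L_2=q+q^2/2$. For $b=1$ we have $D_0=y^2\partial_x^2$. For $q\ge2$, the function $f=(x^2+A^2y^2)^{q/2}$ gives $\Lambda_*\le q^2/A^2+C_Aq$. As $A$ is arbitrary, $\Lambda_*=o(q^2)$ at large $q$, which contradicts Eq. (17).

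For $b=2$ we have $\mathcal A=\delta\partial_\theta+\frac12(y^2\partial_x^2+x^2\partial_y^2)$. Then $\mathcal A|z|^2=|z|^2$, so $\Lambda_*(2)=1$. On the invariant space spanned by $|z|^4$, $|z|^4\cos4\theta$ and $|z|^4\sin4\theta$, the characteristic polynomial is

$$(\omega-3)[(\omega+3)^2+16\delta^2]-3(\omega+3).$$

It is negative at $\omega=3$, so $\Lambda_*(4)>3\Lambda_*(2)$. Since $\mathcal L_2(4)=3\mathcal L_2(2)$, Eq. (17) fails again.

Now let $\alpha<2$ and $\epsilon=\alpha-q\to0^+$. We show that the singularity of $\Lambda_*$ differs from the simple pole of $\mathcal L_\alpha$. Functions are written on the unit circle and extended with degree $q$. Define

$$y_j(\theta)=|\sin(\theta-\theta_j)|,\qquad S=\sum_jy_j^\alpha,\qquad\mu=QS(0)/b,$$

$$Q=c_\alpha\int_0^\infty\frac{(1+v)^q+|1-v|^q-2}{v^{1+\alpha}}\,dv=\frac{2c_\alpha}\epsilon+O(1).$$

For a fixed smooth $f$ of period $\pi/b$, only large $v$ in Eq. (11) produces a divergence. Uniformly in $\theta$,

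$$\mathcal Af=(Q/b)f(0)\,S(\theta)+O(1).\tag{18}$$

Choosing $f>S$ arbitrarily close to $S$ gives

$$\Lambda_*\le\mu+o(1/\epsilon).\tag{19}$$

For $b=1$ we have $\mu=0$, and this already contradicts Eq. (17).

For $b\ge2$ we have $\min S>0$, and $\mu$ is of order $1/\epsilon$. We claim that

$$\Lambda_*-\mu\to+\infty.\tag{20}$$

Let $f=\sum_ly_l^q=S+O(\epsilon)$. Let $\beta=\delta\beta_1+\beta_2$ be an auxiliary random angle. Here $\beta_1$ is exponential with mean $1/\mu$, and $\beta_2$ is independent of it, with a smooth density supported in $|\beta_2|<\epsilon^{2/\alpha}$. Denote the average over $\beta$ by a bar. The function $F(\theta)=\overline{f(\theta+\beta)}$ is smooth, and $\min S\le F\le b$. Integration by parts in $\beta_1$ and the Hölder continuity of $f$ give the drift term,

$$\delta F'=\mu F-\mu\,\overline{f(\theta+\beta_2)}=\mu F-\mu S+O(1).\tag{21}$$

Each term of $f(\theta+\beta)$ is a power of the modulus of a linear form, so Eq. (11) can be evaluated exactly:

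$$D_{\theta_j}F=Q\,y_j^\alpha(\theta)\sum_l\overline{|\sin(\theta_j-\theta_l+\beta)|^\alpha\;y_l(\theta+\beta)^{-\epsilon}}.$$

The order of integration may be exchanged because $y_l^{-\epsilon}$ is integrable. Now use $y^{-\epsilon}\ge1+\epsilon\ln(1/y)$ and average over $j$. The first term gives $(Q/b)S(\theta)\overline{S(\beta)}$. This is at least $\mu S-O(1)$, since $S(\beta)\ge S(0)-C|\beta|$ and $\overline{|\beta|}=O(\epsilon)$. Call the logarithmic contribution $W(\theta)\ge0$. Adding Eq. (21),

$$\mathcal AF\ge\mu F-C+W.$$

Fix a small $d>0$. If $\theta$ lies within $d$ of some $\theta_l$, one term with $j\ne l$ gives $W\ge c\ln(1/2d)$ for all small $\epsilon$. The constants $C$ and $c>0$ do not depend on $d$.

Given $A>0$, choose $d$ so that $c\ln(1/2d)\ge AS(0)/b$. Take a smooth $\chi$ of period $\pi/b$, supported within $d$ of the points $\theta_l$, with $0\le\chi\le1=\chi(0)$. By Eq. (18), the function $F_1=F+A\chi/Q$ satisfies

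$$(\mathcal A-\mu)F_1\ge-C+W+\frac Ab[S-S(0)\chi]-o(1)\ge\frac Ab\min S-C-o(1).$$

Since $0<F_1\le b+1$ for small $\epsilon$ and $A$ is arbitrary, Eq. (20) follows. Eq. (17) would give $\Lambda_*-\mu=\text{const}/\epsilon+O(1)$. No value of the constant satisfies both Eq. (19) and Eq. (20).

The law (16) fails in these limits too. If it held for all $t$, the growth rates of its moments would imply Eq. (17). At the edge this argument needs a change of basis, because the leads have their own wave number $k'$. If $\ell\sin k'$ has a positive limit, the change of basis converges and does not affect growth rates. If $\ell\sin k'\to0$, it multiplies the entry $\Pi_{12}(1)$ by a diverging factor. This entry is nonzero with positive probability, so the law of $g$ acquires an atom at zero, which Eq. (16) does not have.

*The tail regime.* Here $B\to e^H$, where $H=J+2X$ is symmetric with eigenvalues $\pm1$ and unit eigenvectors $e_\pm$. We must exclude that the stationary distribution of directions keeps some weight near $e_-$.

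Let $B_0$ be the block without disorder. Expand $B-B_0$ by Duhamel's formula and truncate the noise at $|v|=1$. Eq. (6) and Chebyshev's inequality give

$$\mathrm P(\|B-B_0\|>d)\le C_d\,\eta^\alpha\tag{22}$$

for every fixed $d>0$. We also have

$$\sup_{|z|=|z'|=1}\mathrm P(|z'\cdot Bz|<\eta^2)\to0.\tag{23}$$

To prove Eq. (23), we may assume that $z$ and $z'$ converge. It is immediate unless the limits satisfy $z'\cdot e^Hz=0$. In that case Duhamel's formula and Ref. [13] show that $z'\cdot(B-B_0)z/\eta$ converges to the integral of $\pm y_s^2/|e^Hz|$ over $0<s<1$ against a scalar stable process. Here $y_s$ is the second component of $e^{sH}z$, which does not vanish identically. The limit has no atoms, so intervals of length $2\eta$ have vanishing probability.

Let $B'$ be the product of the next $\lceil5\ln(1/\eta)\rceil$ blocks. By Eq. (22), with probability tending to one all of them are close to $e^H$. Then $B'e_+$ lies in a prescribed narrow cone around $e_+$, and $|B'e_+|\ge\eta^{-4}$. Apply Eq. (23) with $z'$ equal to the most expanded direction of $B'$, which is independent of $B$. With probability tending to one, uniformly in $z$, the lines through $B'Bz$ and $B'e_+$ make an angle $O(\eta^6)$.

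The stationary distribution $\nu$ therefore concentrates at $e_+$, and Furstenberg's formula gives $N\gamma=\int\langle\ln|Bz|\rangle\,d\nu\to1$. By Eq. (8), $\kappa_1$ is bounded. Moreover,

$$qN\gamma\le N\Lambda(q)\le\ln\langle\|B\|^q\rangle\to q.$$

Hence $\Lambda/\gamma\to q$, and Eq. (15) fails. The leads do not conduct in this regime.

We have shown that each of the three properties below holds along isotropic subsequences and fails along all others. This proves the main result.

**Theorem.** *Assume Eq. (3), and let $\lambda\to0$ with $\limsup|U_0|\le2$. The following are equivalent.*

1. *$\kappa_b\to\infty$ for $b=1,2$ if $\alpha=2$, or for every fixed $b\geq1$ if $\alpha<2$.*
2. *$\Lambda(q)/\gamma\to\mathcal L_\alpha(q)$ for all $0<q<\alpha$.*
3. *Eventually $|U_0|<2$, and whenever $\gamma L\to t\in(0,\infty)$, the law of $1+2/g$ converges to the law with density (16).*

*When they hold, $\gamma_n/\gamma\to\mathcal L_\alpha^{(n)}(0)$ for every $n$. In particular, $\gamma_2/\gamma\to2/\alpha$.*

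## Discussion

Since $\kappa_2\le\kappa_1$, the criterion for finite variance is the single inequality $|\sin2\varphi|\gg\gamma$. This proves the picture proposed in Refs. [3,6], with no assumption beyond the second moment. For heavy tails, no finite set of the conditions suffices. At a fixed energy $U_0=2\cos k$, SPS then holds exactly when $k/\pi$ is irrational, with no Diophantine restriction. It fails in a window of width of order $\gamma$ around every rational value.

For $\alpha=2$ we have $\mathcal E_2=2\rho^2+\frac12$, and Eq. (16) is the classical distribution [17]. Legendre transforms are a standard tool for models in which random phases are postulated [17,18]. To our knowledge, Eq. (16) is new for $\alpha<2$. It gives, for example,

$$\langle T\rangle=2\pi\int_0^\infty\frac{\rho\tanh\pi\rho}{\cosh\pi\rho}\,e^{-t\mathcal E_\alpha(\rho)}\,d\rho.$$

In the Lloyd model $\mathcal E_1=(4/\pi)\rho\coth\pi\rho$. The mean transmission then decays as $t^{-3/2}e^{-4t/\pi^2}$, compared with $t^{-3/2}e^{-t/2}$ for finite variance.

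The violations of SPS are also universal. By Eq. (13), the limits of all ratios $\gamma_n/\gamma$ in the band and edge regimes depend only on $\alpha$, $b$, $\delta$ and $u$. At the edge the same is true of $\ell\varphi$, and hence of $\kappa_1$. Indeed, the phase advance over $\ell t$ sites converges in law with bounded second moment, and its mean differs from $\ell t\varphi$ by a constant independent of $t$.

For $\alpha=1$ we may therefore evaluate these limits in the Lloyd model. Its exact variance [3], written with dilogarithms in Ref. [7], reduces to $2\varphi\arctan(\gamma/\varphi)$ at the edge and to $2\gamma$ in the band. Thus, for every law with $\alpha=1$ and for $|U_0|\le2+O(\lambda)$,

$$\frac{\gamma_2}{2\gamma}-\kappa_1\arctan\frac1{\kappa_1}\to0.\tag{24}$$

Throughout the Cauchy class the variance is insensitive to $\kappa_2,\kappa_3,\dots$, which explains why only one length appeared in Ref. [3].

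For other tail exponents the resonances affect even the LE. At $U_0=2\cos(\pi a/b)$, with $a,b$ coprime and $b\ge2$,

$$0<\lim_{\lambda\to0}\frac{\gamma}{\Gamma(\alpha)\,(\lambda/2\sin k)^\alpha}<1\qquad(\alpha\ne1,2),\tag{25}$$

whereas the limit equals one at irrational $k/\pi$.

The limit is $\gamma_*/\gamma_\infty$, so we must prove $\gamma_*<\gamma_\infty$. We use a standard argument for symmetric random walks by isometries of a Hilbert space. On measures of zero mass on the projective line, the norm

$$\|\nu\|^2=-\iint\ln|\sin(\theta-\theta')|\,d\nu\,d\nu'=\sum_{n\ge1}\frac{|\hat\nu_n|^2}n$$

is $SL(2,\mathbb R)$ invariant. The image $\Pi m_\infty$ of the uniform measure is a Poisson kernel, which gives

$$\|\Pi m_\infty-m_\infty\|^2=\ln\frac{1+\xi}2=2\int\ln|\Pi z|\,dm_\infty.$$

Let $\Phi(t)$ be the mean of this quantity for the process (9). Then $\Phi(t)/t\to2\gamma_*$ as $t\to\infty$. As $t\to0$ it tends to $2\gamma_\infty$, because the angular average of $D_\theta\ln|z|$ does not depend on $\theta$.

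Here $H=0$, and the inverse of a shear is the opposite shear, so $\Pi(t)^{-1}$ has the same law as $\Pi(t)$. Splitting $\Pi(2t)$ into two independent halves gives

$$\Phi(2t)=2\Phi(t)-2\,\|\langle\Pi(t)m_\infty\rangle-m_\infty\|^2.$$

Hence $\gamma_*<\gamma_\infty$ unless $m_\infty$ is stationary. Stationarity would require $\int D_0\zeta^b\,dm_\infty=0$, where $\zeta=e^{-2i\theta}=(s-i)/(s+i)$. For $0<r<1$ and $r'=(1+r)/(1-r)$,

$$\frac1{1-r\zeta}=\frac1{1-r}-\frac{2r}{(1-r)^2}\int_0^\infty e^{-(r'-is)p}\,dp.$$

The operator $D_0$ multiplies the integrand by $-p^\alpha$, and the angular average sets $s=i$. Therefore

$$\sum_{b\ge1}r^b\int D_0\zeta^b\,dm_\infty=2^{-\alpha}\Gamma(1+\alpha)\,r(1-r)^{\alpha-1}.\tag{26}$$

No coefficient vanishes unless $\alpha$ is 1 or 2, which proves Eq. (25). For $\alpha=2$ the only nonzero coefficient with $b\ge2$ is $b=2$, the Kappus-Wegner anomaly [4]. For $\alpha=1$ there is none. The Cauchy class is thus the only one whose localization length has no leading order anomaly inside the band.

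Two limitations remain. The proof gives no rate of convergence. It also keeps the law of $V$ fixed while $\lambda\to0$, so it does not cover dilute strong scatterers or the randomly placed impurities of Ref. [8].
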